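# Minimum integer weights for voting games: existence for three types, hardness in general

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every weighted game with three types of voters has a minimum integer representation preserving types. This answers the main open question of Freixas and Kurz, and three is best possible. For general weighted games given by their minimal winning coalitions, deciding whether a minimum representation exists is $\mathrm{P}^{\mathrm{NP}}$-complete. The least total weight of a game with $n$ voters is NP-hard to approximate within a factor $n^{1/8}$. We also disprove a conjecture of Freixas and Kurz on the number of minimum sum representations, and show that a unique minimum sum representation need not be a minimum representation.

## 1. Introduction

A *simple game* declares each coalition of voters winning or losing. The empty coalition loses, the full coalition wins, and supersets of winning coalitions win. A *representation* $(q;w)$ consists of a quota and weights, all nonnegative integers, such that $U$ wins exactly when $w(U)=\sum_{i\in U}w_i\ge q$. A game with a representation is *weighted*. Weighted games are the nonconstant monotone threshold functions.

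Two voters are *equivalent* if exchanging them preserves the game. The equivalence classes are the *types*. A representation *preserves types* if equivalent voters have equal weights.

A representation is *minimum* if each of its weights is at most the corresponding weight in every other representation. It is *minimum sum* if its total weight is least possible. Both notions have versions *preserving types*, in which only type-preserving representations are considered.

### Previous results

Isbell [5] showed that a minimum representation need not exist. One always exists for at most seven voters [10] and for homogeneous games [12]. A minimum representation preserving types always exists for at most eight voters, but not for nine [3, 4, 9].

Freixas and Kurz [2] proved that weighted games with two types have a minimum representation. They showed that this fails for three types, and that the type-preserving version fails for four. They left the following problems open.

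1. Does every weighted game with three types have a minimum representation preserving types? (See also [6, §5].)
2. Can a minimum sum representation be found in polynomial time, or is this NP-hard?
3. Does a game with $t\ge 3$ types have at most $t-2$ minimum sum representations preserving types? They conjectured that it does.
4. Can a game have a unique minimum sum representation but no minimum representation?

The minimization in Problem 2 is also the classical problem of coefficient reduction for 0–1 inequalities [1]. If the input is a weight vector in binary, exact minimization is hard for a superficial reason: it is already hard to recognize null voters, who never affect the outcome.

We therefore take as input the *list of all minimal winning coalitions*. From this list, the maximal losing coalitions and some representation can be computed in polynomial time [13]. Our hardness results thus persist when those data are also supplied, and they carry over to input by weights. In this setting, Kawana and Matsui [7] showed that rounding the linear relaxation loses a factor of at most $(2-\sqrt2)n+\sqrt2-1$. I know of no earlier hardness result for it.

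### New results

**Theorem 1.** *Every weighted game with at most three types of voters has a minimum representation preserving types.*

By the examples of [2], "three" cannot be increased and "preserving types" cannot be dropped.

**Theorem 2.** *For weighted games with $n$ voters, given by their minimal winning coalitions:*

*(a) deciding whether a minimum representation exists is $\mathrm{P}^{\mathrm{NP}}$-complete;*

*(b) approximating the least total weight of a representation within a factor $n^{1/8}$ is NP-hard.*

*Both statements also hold for representations preserving types.*

By (a), the games with a minimum representation have no characterization by efficiently checkable certificates unless $\mathrm{NP}=\mathrm{coNP}$. By (b), the polynomial loss in rounding is unavoidable unless $\mathrm P=\mathrm{NP}$.

**Theorem 3.** *(a) For every $k\ge1$, some weighted game with five types and $k+13$ voters has at least $k$ minimum sum representations preserving types.*

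*(b) Some weighted game with 14 voters has a unique minimum sum representation but no minimum representation.*

Together, these theorems settle Problems 1–4.

## 2. Three types

Give the null voters weight $0$ and delete them. Let the remaining types have sizes $n_1,\dots,n_t$, where $t\le3$. Whether a coalition wins depends only on how many voters of each type it contains. So we regard coalitions as points of the box $B=\prod_i\{0,\dots,n_i\}$. Put

$$C=\{w\in\mathbb R^t:\ w\cdot(x-y)>0\text{ for all winning }x\in B\text{ and losing }y\in B\}.$$

This is a convex cone. No voter is null, so every unit vector occurs as a difference $x-y$. Hence all vectors in $C$ are strictly positive.

The integer points of $C$ are exactly the weight vectors of type-preserving representations. There is at least one: average any representation within types and clear denominators. We must show that $C\cap\mathbb Z^t$ has a least element.

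**Lemma 4.** *Let $t=3$. Let $\xi,\eta,\zeta$ be a basis of $\mathbb Z^3$ contained in one closed orthant, and let $w,w',-v$ be its dual basis. If $w,w'\in C$, then $v\in C$.*

*Proof.* Let $x$ win and $y$ lose, and write $x-y=a\xi+b\eta+c\zeta$ with integers $a,b,c$. Then $a=w\cdot(x-y)>0$ and $b=w'\cdot(x-y)>0$.

Suppose $c\ge0$. The three summands then lie in one orthant, so $z=y+a\xi$ lies coordinatewise between $y$ and $x$. Thus $z\in B$. Since $w\cdot z=w\cdot x$, the point $z$ wins. Since $w'\cdot z=w'\cdot y$, it loses. This contradiction gives $v\cdot(x-y)=-c>0$. ∎

Suppose that $w,w'$ are positive integer vectors with $w_1<w_1'$ and $w_2>w_2'$. Put $\Delta=w_1'w_2-w_1w_2'$. Then

$$\Delta=(w_1'-w_1)w_2+(w_2-w_2')w_1=(w_1'-w_1)w_2'+(w_2-w_2')w_1',$$

so

$$\Delta>\max(w_1,w_2,w_1',w_2').\tag{1}$$

**Lemma 5 (exchange).** *Let $t=3$. Suppose that $w,w'\in C\cap\mathbb Z^3$ form a basis of the lattice of integer points in their span, and that $w_1<w_1'$ and $w_2>w_2'$. Then $w+w'=v+v'$ for some $v,v'\in C\cap\mathbb Z^3$ outside that span.*

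*Proof.* The pair $w,w'$ extends to a basis of $\mathbb Z^3$. Hence the linear map $\pi(x)=(w\cdot x,\,w'\cdot x)$ sends $\mathbb Z^3$ onto $\mathbb Z^2$. Let $d$ generate its kernel in $\mathbb Z^3$. Since $\Delta\ne0$, we have $d_3\neq0$, and we choose $d_3>0$.

Choose $\xi,\eta\in\mathbb Z^3$ with $\pi(\xi)=(1,0)$ and $\pi(\eta)=(0,1)$. By adding multiples of $d$, arrange that $0\le\xi_3,\eta_3<d_3$. Then

$$\xi=\frac{\xi_3}{d_3}\,d+\frac{(-w_2',\,w_1',\,0)}{\Delta},\qquad
\eta=\frac{\eta_3}{d_3}\,d+\frac{(w_2,\,-w_1,\,0)}{\Delta},$$

because in each equation both sides have the same image under $\pi$ and the same third coordinate.

By (1), each of $\xi_i$ and $\eta_i$ is at distance less than $1$ from the closed interval with endpoints $0$ and $d_i$. Being integers, they lie in that interval. Therefore each of the two bases

$$(\xi,\ \eta,\ d)\qquad\text{and}\qquad(\xi-d,\ \eta-d,\ -d)$$

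of $\mathbb Z^3$ is contained in a closed orthant.

Define $v\in\mathbb Z^3$ by $v\cdot\xi=v\cdot\eta=0$ and $v\cdot d=-1$, and put $v'=w+w'-v$. The two dual bases are $(w,w',-v)$ and $(w,w',-v')$. Lemma 4 gives $v,v'\in C$. Neither vector is orthogonal to $d$, so neither lies in the span of $w,w'$. ∎

**Proof of Theorem 1.** We first show that for every $\lambda\in\mathbb R_{>0}^t$, the function $w\mapsto\lambda\cdot w$ has a unique minimizer on $C\cap\mathbb Z^t$.

The set $\Phi$ of minimizers is finite and nonempty. Suppose it has more than one element, so that $t\ge2$. Choose an edge of the polytope $\operatorname{conv}\Phi$ and two consecutive integer points $w,w'$ on it. By convexity, both belong to $\Phi$. Since $\lambda\cdot(w-w')=0$, we may relabel the coordinates so that $w_1<w_1'$ and $w_2>w_2'$.

Every nonzero point of the triangle with vertices $0,w,w'$ lies in $C$. By minimality, a nonzero integer point of this triangle lies on the side $[w,w']$, so it is $w$ or $w'$. A lattice triangle whose only lattice points are its vertices is unimodular in its plane. Thus $w,w'$ form a basis of the integer points in their span.

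If $t=2$, this gives $\Delta=1$, contrary to (1). If $t=3$, take $v,v'$ from Lemma 5. Since $v+v'=w+w'$, both are minimizers. Their midpoint lies on the chosen edge, which is a face of $\operatorname{conv}\Phi$, so both lie on that edge. But they are outside the span of $w,w'$. This contradiction proves uniqueness.

Near any given $\lambda$, only finitely many integer points can be minimizers. The unique minimizer is therefore locally constant in $\lambda$. Since $\mathbb R_{>0}^t$ is connected, it is a single vector $w^*$ for all $\lambda$. Letting $\lambda$ tend to the $i$th unit vector gives $w_i^*\le w_i$ for every $w\in C\cap\mathbb Z^t$. ∎

## 3. Proof of Theorem 3

As in [2], we use gaps in a numerical semigroup. None of $9,10,17$ is a nonnegative integer combination of $4$ and $7$.

**(a)** For $1\le j\le k$, consider

$$\big(28k;\ 17k+j,\ 11k-j,\ \underbrace{7k,\dots,7k}_{4},\ \underbrace{4k,\dots,4k}_{7},\ \underbrace{1,\dots,1}_{k}\big).$$

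Call the voters $A$, $B$, the sevens, the fours and the units. Let the sevens and fours in a coalition have total weight $\sigma k$.

A coalition containing $A$ but not $B$ wins if $\sigma\ge11$ and loses if $\sigma\le8$. One containing $B$ but not $A$ wins if $\sigma\ge18$ and loses if $\sigma\le16$. The weights of all other coalitions do not depend on $j$. So these $k$ vectors represent the same game.

Coalitions of sevens and fours with $\sigma=11,20,21,24$ distinguish, respectively, $A$ from $B$, $B$ from a seven, a seven from a four, and a four from a unit. Hence there are five types, and all $k$ representations preserve them.

Now take any representation, with quota $q$. Let $\alpha$ and $\beta$ be the average weights of the sevens and the fours. Then $4\alpha\ge q$ and $7\beta\ge q$. One seven and five fours win together with all $k$ units, but lose with any $k-1$ units. So each unit has weight at least $1$, and averaging gives

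$$\tfrac{27}{28}\,q\le\alpha+5\beta\le q-k.$$

Hence $q\ge28k$. The pair $\{A,B\}$, the sevens and the fours are three disjoint winning coalitions. So the total weight is at least $3q+k\ge85k$. All $k$ representations attain this bound.

**(b)** The vectors

$$(28;\ 17,17,11,\ 7,7,7,7,\ 4,4,4,4,4,4,4),$$
$$(28;\ 18,18,10,\ 7,7,7,7,\ 4,4,4,4,4,4,4)$$

represent the same game. Indeed, any two of the first three voters win under both, and the other voters cannot have total weight $10$ or $17$.

Take any representation and define $\alpha,\beta$ as before. Again $\frac{27}{28}q\le\alpha+5\beta\le q-1$, so $q\ge28$. The total weight is

$$(w_2+w_3)+(w_1+\alpha+\beta)+3\alpha+6\beta\ \ge\ q+q+\tfrac34q+\tfrac67q\ \ge\ 101.$$

Equality forces $q=28$, $\alpha=7$, $\beta=4$ and $w_1=17$. By symmetry $w_2=17$, and then $w_3=11$. The losing coalitions of one seven and five fours have average weight $27$, so each has weight exactly $27$. This forces equal weights among the sevens and among the fours.

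Thus the first vector is the unique minimum sum representation. A minimum representation would have to equal it, but the second vector has a smaller third weight. ∎

## 4. From integer programs to games

Both parts of Theorem 2 use one construction. For $r\in\mathbb Z^L$, write

$$|r|=\sum_i r_i,\qquad s_i(r)=r_i-\sum_{j<i}r_j.$$

Fix an index $\kappa\le L$ and vectors $c^1,\dots,c^m\in\{0,\pm1,\pm2\}^L$, where $m\ge1$. Let

$$Z=\{r\in\mathbb Z^L:\ s_i(r)\ge1\text{ for all }i,\ \ c^g\cdot r\ge2\text{ for all }g\}.$$

A constraint $c^g\cdot r\ge2$ is *high* if the first $\kappa$ entries of $c^g$ vanish, and *low* otherwise. Call $r\in Z$ *admissible* if every low constraint holds with equality and every high constraint satisfies $c^g\cdot r\le s_\kappa(r)$.

**Proposition 6.** *One can list in polynomial time the minimal winning coalitions of a simple game $\Gamma$ with $2L+5m+2$ voters, for which there is a map $E$ from $Z$ to integer weight vectors with these properties.*

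1. *If $(q;w)$ represents $\Gamma$, then $r=(w_1,\dots,w_L)$ lies in $Z$ and $w\ge E(r)$.*
2. *The vector $E(r)$ begins with $r$, and $r\le r'$ implies $E(r)\le E(r')$.*
3. *If $r$ is admissible, then $E(r)$ is the weight vector of a type-preserving representation of $\Gamma$.*
4. *$K|r|\le|E(r)|\le12K|r|$, where $K=(L+3m+2)3^m$.*

*Proof.* **The game.** Start with a set $V$ of voters, divided into ordered blocks

$$\{1\},\dots,\{L\},\ \{b_1,b_1'\},\dots,\{b_m,b_m'\},\ \{o\}.$$

Order the subsets $X$ of $[L]=\{1,\dots,L\}$ by the value of $\sum_{i\in X}2^i$, and write $\prec$ for this order. A subset of $V$ not contained in $[L]$ counts as larger than every subset of $[L]$.

We define $L+3m+1$ upward closed families of subsets of $V$. For each block $B$, let $F_B$ consist of the sets that meet $B$ or a later block.

Each constraint $c=c^g$, with its block $\{b,b'\}=\{b_g,b_g'\}$, gives two more families. Write $c=\tau+\tau'$, where $\tau,\tau'\in\{0,\pm1\}^L$ vanish wherever $c$ does. Put $S=\{i:\tau_i=1\}$ and $T=\{i:\tau_i=-1\}$. If the constraint is high, add $\kappa$ to both $S$ and $T$. For $U\subseteq V$, let $U^-$ be the part of $U$ in the blocks before $\{b,b'\}$. The family $F(b,b',\tau)$ consists of the sets $U$ satisfying at least one of the following:

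- $U$ meets a later block, or contains both $b$ and $b'$;
- $b\in U$ and $U^-\succeq S$;
- $b'\in U$ and $U^-\succ T$.

The second family is $F(b',b,\tau')$, defined in the same way.

For each family $F$, add a new voter $a_F$, called a *selector*. A coalition wins in $\Gamma$ if it contains two selectors, or if it contains a selector $a_F$ and its part in $V$ belongs to $F$.

A minimal member of one of these families has at most two elements, or consists of $b$ or $b'$ and an inclusion-minimal set $X\subseteq[L]$ with $X\succeq S$ or $X\succ T$, respectively. Such an $X$ is $S$, or has the form $\{i\}\cup\{j\in S:j>i\}$ or $\{i\}\cup\{j\in T:j>i\}$. So the minimal winning coalitions can be listed in polynomial time.

**The map $E$.** Give voter $i\in[L]$ weight $r_i$. Define the other weights in order, writing $W$ for the total weight of all earlier blocks:

$$\begin{aligned}
w(b)&=W+1+\max(0,\,1-\tau\cdot r), & w(o)&=W+1,\\
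w(b')&=W+1+\max(0,\,1-\tau'\cdot r),\qquad & w(a_F)&=1+\max_{U\in F}w(V\setminus U).
\end{aligned}\tag{2}$$

Each right side is nondecreasing in the earlier weights, because $W$ includes every $r_i$ and $\tau_i,\tau_i'\le1$. This proves property 2.

**Property 1.** In any representation, each member of a family $F$ is heavier than each nonmember. For the families $F_B$, this says:

$$\text{each voter of }V\text{ is heavier than all earlier blocks together.}\tag{3}$$

In particular, $s_i(r)\ge1$. Comparing $\{b\}\cup S$ with $\{b'\}\cup T$, and doing the same for the second family, gives

$$D:=w(b)-w(b')+\tau\cdot r\ge1,\qquad D':=w(b')-w(b)+\tau'\cdot r\ge1.\tag{4}$$

Since $D+D'=c\cdot r$, we get $r\in Z$. Also, $V$ loses, so $w(a_F)>w(V\setminus U)$ for every $U\in F$. Together with (3) and (4), this shows that each equation in (2) holds with $\ge$ in place of $=$. Induction gives $w\ge E(r)$.

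**Property 3.** Let $r$ be admissible and $w=E(r)$. Then (3) holds. Since $(1-\tau\cdot r)+(1-\tau'\cdot r)\le0$, substituting (2) shows that (4) holds too.

We claim that in each family, every member is heavier than every nonmember. For $F_B$, this follows from (3).

For $F(b,b',\tau)$, put $\gamma=1$ if the constraint is low and $\gamma=s_\kappa(r)$ if it is high. Admissibility gives $1\le D\le c\cdot r-1\le\gamma$. By (3), weight is strictly increasing along $\prec$. Moreover,

$$U^-\prec S\quad\Longrightarrow\quad w(U^-)\le w(S)-\gamma.$$

In the high case, this holds because $\kappa=\min S$, so the predecessor of $S$ is $(S\setminus\{\kappa\})\cup[\kappa-1]$.

Put $\theta=w(b')+w(T)$, so that $w(b)+w(S)=\theta+D$. Each of the three conditions defining the family implies $w(U)>\theta$. A nonmember containing $b$ has weight at most $\theta+D-\gamma\le\theta$. A nonmember containing $b'$ has weight at most $\theta$. A nonmember containing neither has weight less than $w(b')\le\theta$. This proves the claim.

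Take $q=w(V)+1=2w(o)$. Then $w(a_F)=q-\min_{U\in F}w(U)$. By the claim, for $U\subseteq V$ the coalition $\{a_F\}\cup U$ reaches the quota exactly when $U\in F$. Since $\{o\}\in F$, each selector has weight at least $q/2$. Finally, $V$ does not reach the quota. So $(q;w)$ represents $\Gamma$.

It remains to check that types are preserved. A voter $i\in[L]$ is not equivalent to a voter in a later block $B$, since $a_{F_B}$ wins with that voter but not with $i$. Nor is $i$ equivalent to a selector $a$. Indeed, for one of the last two blocks $B$ we have $a_{F_B}\ne a$, and this selector wins with $a$ but not with $i$. Exchanging two equivalent voters therefore gives a representation with the same $r$. By property 1 its weight vector is at least $E(r)$, so the two exchanged weights are equal.

**Property 4.** Let $W_g$ be the total weight up to and including the block $\{b_g,b_g'\}$, with $W_0=|r|$. For each pair, at most one of the two maxima in (2) is positive. Hence

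$$3W_{g-1}\le W_g\le3W_{g-1}+3+|r|\le3W_{g-1}+4|r|,$$

and so $3^m|r|\le W_m\le3^{m+1}|r|$. The number $w(V)$ and each of the $L+3m+1$ selector weights lie between $W_m$ and $4W_m$. Summing proves property 4. ∎

**Variables.** In both applications, $L=\kappa+2\ell$, and we call the linear forms

$$y_i=r_{\kappa+2i}-2r_{\kappa+2i-1}=s_{\kappa+2i}(r)-s_{\kappa+2i-1}(r)\qquad(1\le i\le\ell)$$

*variables*. Any inequality $a\cdot y\ge2$ with $a\in\{0,\pm1\}^\ell$ is a high constraint. Given $r_1,\dots,r_\kappa$ and nonnegative integer values of the variables, their *standard lift* is the vector $r$ with $s_{\kappa+2i-1}=1$ and $s_{\kappa+2i}=1+y_i$.

## 5. Proof of Theorem 2(a)

**Membership.** By [13], the representations are the integer solutions of a linear system computable in polynomial time. The types can also be computed from the input list. Binary search with an NP oracle finds the least possible value of each weight. A minimum representation exists exactly when the vector of these values separates the minimal winning coalitions from the maximal losing ones. This works in both versions.

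**The source problem.** Krentel [8] proved that it is $\mathrm P^{\mathrm{NP}}$-complete to decide whether a Boolean formula has a lexicographically greatest satisfying assignment ending in $1$. Add the all-zero assignment as a solution, negate the variables, and append variables for the gates of the formula. This shows that the following problem is $\mathrm P^{\mathrm{NP}}$-hard: given a satisfiable 3-CNF in $z_1,\dots,z_N$ and an index $i$, does its lexicographically least solution $z^*$ have $z_i^*=0$?

Consider nonnegative integer unknowns in the order

$$x=(z_1,\dots,z_N,\ f,\ g,\ h_1,h_2,h_3).$$

Impose $z_j\le1$ for all $j$, the usual linear inequality for each clause, and

$$h_j+f\ge z_i\quad(j=1,2,3),\qquad g\ge h_1+h_2+h_3.$$

The lexicographically least solution $x^*$ has $z=z^*$, $f=0$, $g=3z_i^*$ and $h_j=z_i^*$.

Each inequality has the form $a\cdot x\ge\beta$, where $|\beta|\le2$ and $a$ has at most four nonzero entries, all $\pm1$. In terms of $\tilde x=x+(2,\dots,2)$, it reads $a\cdot\tilde x+e\ge2$ for an integer $e$ with $|e|\le12$.

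**The set $Z$.** Take $\kappa=10$. The variables are, in order, $u_1,u_1',\dots,u_{12},u_{12}'$ and the entries of $\tilde x$. The low constraints are

$$r_\kappa-2\sum_{j<\kappa}r_j\ge2,\qquad u_j-r_1\ge2\quad(1\le j\le12).$$

The high constraints say that every variable is at least $2$ and that, for each inequality above,

$$a\cdot\tilde x+\operatorname{sgn}(e)\sum_{j\le|e|}(u_j-u_j')\ge2.$$

For a solution $x$, let $r(x)$ be the standard lift with $r_j=2^{j-1}$ for $j<10$, $r_{10}=1024$, and all $u_j=3$, $u_j'=2$. It lies in $Z$, its low constraints are tight, and $s_\kappa=513$. If all entries of $x$ are at most $3$, the left sides of the high constraints are at most $32$, so $r(x)$ is admissible. In particular, $r^*=r(x^*)$ is admissible, and the game $\Gamma$ of Proposition 6 is weighted.

The vector $r^*$ is lexicographically least in $Z$. To see this, fix its coordinates one at a time. A coordinate with $s_j(r^*)=1$ is as small as its predecessors allow, and so is coordinate $\kappa$. The coordinates that determine $u_j$ and $u_j'$ are least possible because $u_j\ge2+r_1=3$ and $u_j'\ge2$. Once these variables are fixed, the remaining constraints say exactly that $x$ solves our system, and $x^*$ is its lexicographically least solution.

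**Case $z_i^*=0$.** All variables of $r^*$ are then at most $3$. Let $r\in Z$ with $r\ne r^*$, and put $\delta=r-r^*$. The first nonzero entry of $\delta$ is positive. By induction, every later entry $\delta_j$ is positive too:

- If $s_j(r^*)=1$ or $j=\kappa$, then $\delta_j\ge\sum_{l<j}\delta_l\ge1$.
- Otherwise $r_j-2r_{j-1}$ is a variable. It is at least $2$ at $r$ and at most $3$ at $r^*$, so $\delta_j\ge2\delta_{j-1}-1\ge1$.

Thus $r^*$ is the least element of $Z$. By Proposition 6, $E(r^*)$ gives a minimum representation, and it preserves types.

**Case $z_i^*=1$.** Now $x^*$ has $f=0$ and $g=3$. There is another solution $x'$, with $z=z^*$, $f=1$ and $g=h_j=0$. Passing from $r^*$ to $r(x')$ changes the two coordinates belonging to $f$ by $(0,1)$. It changes the two belonging to $g$ by $(1,\,2-3)=(1,-1)$. Hence $r^*\not\le r(x')$.

Both vectors are admissible, so both extend to type-preserving representations. A minimum representation, in either sense, would begin with some $r\in Z$ satisfying $r\le r^*$ and $r\le r(x')$. The first inequality forces $r=r^*$, which contradicts the second.

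So $\Gamma$ has a minimum representation, in either sense, exactly when $z_i^*=0$. ∎

## 6. Proof of Theorem 2(b)

### 6.1 A gap for nonnegative integer solutions

The next lemma encodes assignments by tables with Reed–Solomon power-sum constraints. This idea comes from the recent proof of polynomial-factor hardness for the closest vector problem [11]; see also [14, §4.2]. Our tables are nonnegative, which allows a short direct proof.

**Lemma 7.** *Let $\varphi$ be a 3-CNF with $N$ variables and $M$ clauses. Let $G\ge2$ be an integer, and let $p$ be a prime with $GN<p\le2GN$. In time polynomial in $M$ and $p$, one can construct a homogeneous system $Az=0$ with a distinguished unknown $z_0$ and the following properties.*

- *There are $O(Mp^2)$ equations and unknowns, and the coefficients are integers of absolute value at most $p$.*
- *If $\varphi$ is satisfiable, there is a solution with $z_0=1$ and all entries in $\{0,\dots,p\}$.*
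- *If there is a nonnegative integer solution with $1\le z_0\le G$, then $\varphi$ is satisfiable.*

*Proof.* Identify the Boolean variables with $1,\dots,N\in\mathbb F_p$. A *table* is an array of unknowns indexed by $(x,y)\in\mathbb F_p^2$. Take one table $T$, and one table $T_{C,\beta}$ for each clause $C$ and each assignment $\beta$ to its variables that satisfies it. Impose these conditions:

1. $\sum_yT(x,y)=z_0$ for every $x$.
2. $\sum_\beta T_{C,\beta}=T$ for every $C$.
3. $T_{C,\beta}(i,y)=0$ whenever variable $i$ occurs in $C$ and $y\ne\beta(i)$.
4. For all $C,\beta$ and $0\le j\le G$, the function $x\mapsto\sum_yT_{C,\beta}(x,y)\,y^j\in\mathbb F_p$ is given by a polynomial of degree at most $jN$. Here $0^0=1$.

For fixed $C,\beta,j$, condition 4 consists of at most $p$ linear congruences. Write each with coefficients in $\{0,\dots,p-1\}$, and turn it into an equation by subtracting $p$ times a new unknown. Since $G<p$, the size bounds follow.

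Suppose $\varphi$ has a satisfying assignment. Interpolate it by a polynomial $f$ of degree less than $N$. Let $z_0=1$, and let $T$ be the indicator of the graph of $f$. Put $T_{C,\beta}=T$ if $\beta$ agrees with the assignment, and $T_{C,\beta}=0$ otherwise. The functions in condition 4 are $f^j$ or $0$, so all conditions hold. Each table has at most $p$ ones, so the added unknowns lie in $\{0,\dots,p\}$.

Conversely, take a nonnegative integer solution with $1\le z_0\le G$. Fix $C$ and $\beta$, and view $T_{C,\beta}(x,\cdot)$ as a multiset in $\mathbb F_p$. Its size is at most $G<p$. By condition 4 with $j=0$, this size is constant modulo $p$. It is therefore a number $e$ independent of $x$.

Newton's identities apply because $e<p$. They show that for $j\le e$, the $j$th elementary symmetric function of the multiset is a polynomial in $x$ of degree at most $jN$. So there is $Q_{C,\beta}\in\mathbb F_p[X,Y]$, monic of degree $e$ in $Y$ and of degree at most $eN$ in $X$, such that

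$$Q_{C,\beta}(x,Y)=\prod_y(Y-y)^{T_{C,\beta}(x,y)}\qquad\text{for all }x\in\mathbb F_p.$$

For each clause $C$, the product $\prod_\beta Q_{C,\beta}$ has $X$-degree at most $z_0N<p$. By condition 2, its specialization at each $x\in\mathbb F_p$ does not depend on $C$. All these products are therefore the same polynomial $Q$, monic of degree $z_0\ge1$ in $Y$.

Let $R$ be an irreducible factor of $Q$. After scaling, $R$ is monic in $Y$ of some degree $d\ge1$. For each $C$, it divides $Q_{C,\beta_C}$ for some $\beta_C$. If variable $i$ occurs in $C$, condition 3 then gives

$$R(i,Y)=(Y-\beta_C(i))^d.$$

Hence $\beta_C(i)$ does not depend on $C$. The assignments $\beta_C$ combine into a satisfying assignment of $\varphi$. ∎

### 6.2 Transferring the gap to a game

The constraints of Proposition 6 acquire slack when the weights are scaled up, so they cannot impose equations directly. We instead use many copies of each unknown, and force most copies to agree by means of a Hadamard matrix.

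Let $z_0,\dots,z_{k-1}$ be the unknowns of Lemma 7. Let $P$ and $H$ be the least powers of two with $P\ge p$ and $H\ge3PkG^2$. Fix an $H\times H$ Hadamard matrix whose first row is all ones. Let $\kappa$ be least with $2^\kappa\ge4+2pH$.

The variables are $\nu$ and $y_{e,j}$, for $0\le e<k$ and $1\le j\le H$. Write $y_e=(y_{e,1},\dots,y_{e,H})$. Define $Z$ by the single low constraint $r_1-\nu\ge2$ and the following high constraints:

$$y_{0,j}\ge2,\qquad\nu-y_{0,j}\ge2\qquad\text{for all }j;\tag{5}$$

$$\nu\pm h\cdot y_e\ge2\qquad\text{for all }e\text{ and all Hadamard rows }h\text{ except the first};\tag{6}$$

$$\nu+\sum_jy_{e,j}\ge2\qquad\text{for all }e;\tag{7}$$

$$\nu\pm\sum_e\operatorname{sgn}(a_e)\sum_{j\le|a_e|H/P}y_{e,j}\ge2\qquad\text{for all rows }a\text{ of }A.\tag{8}$$

Let $\Gamma$ be the game from Proposition 6. It is weighted for every $\varphi$. Indeed, an admissible point is given by the standard lift with all $y_{e,j}=2$, $\nu=2kH+2$, $r_1=\nu+2$, $s_j=1$ for $1<j<\kappa$, and $s_\kappa$ sufficiently large.

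Let $\mathrm{OPT}$ be the least total weight of $\Gamma$, in either version. We will use the identity

$$|r|=\sum_{j=1}^L2^{L-j}s_j(r).\tag{9}$$

**Suppose $\varphi$ is satisfiable.** Take the solution $z$ from Lemma 7 with $z_0=1$. Put $y_{e,j}=2z_e$ and $\nu=4$. Take the standard lift with $r_1=6$, $s_j=1$ for $1<j<\kappa$, and $s_\kappa=2^\kappa$.

The low constraint is tight, and the left sides of (5)–(8) lie between $2$ and $4+2pH$. So $r$ is admissible. Since $s_j\le2^\kappa$ for $j>\kappa$, identity (9) gives $|r|\le(3+\frac12+1+1)2^L<6\cdot2^L$. Therefore

$$\mathrm{OPT}\le72K\,2^L.\tag{10}$$

**Suppose $\varphi$ is unsatisfiable.** We claim that every $r\in Z$ has $r_1>G$. Assume instead that $r_1\le G$. Then $4\le\nu<G$.

Let $\mu_e$ be the mean of the entries of $y_e$. By orthogonality and (6),

$$\sum_j(y_{e,j}-\mu_e)^2=\frac1H\sum_{h\ne(1,\dots,1)}(h\cdot y_e)^2\le\nu^2.$$

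Let $z_e$ be an integer nearest to $\mu_e$. The $y_{e,j}$ are integers, so $|z_e-\mu_e|\le|y_{e,j}-\mu_e|$ for every $j$. Hence

$$\sum_j|y_{e,j}-z_e|\le\sum_j(y_{e,j}-z_e)^2=\sum_j(y_{e,j}-\mu_e)^2+H(\mu_e-z_e)^2\le2\nu^2.$$

Now (5) gives $2\le z_0\le\nu-2<G$. Constraint (7) gives $Hz_e\ge-\nu-2\nu^2>-H$, so $z_e\ge0$. For each row $a$ of $A$, constraint (8) gives

$$\frac HP\,|a\cdot z|\le\nu+2k\nu^2<3kG^2\le\frac HP,$$

so the integer $a\cdot z$ is zero. By Lemma 7, $\varphi$ is satisfiable. This contradiction proves the claim.

By (9) and properties 1 and 4 of Proposition 6,

$$\mathrm{OPT}>KG\,2^{L-1}.\tag{11}$$

**Parameters.** The bounds (10) and (11) differ by a factor $G/144$. The matrix $A$ has $O(MN^2G^2)$ rows and columns, and $H=O(MN^3G^5)$. So $\Gamma$ has $n=O(M^2N^5G^7)$ voters.

Choose $G=(MN)^6$. The reduction then runs in polynomial time, and $n=O(G^{47/6})$. Thus $n^{1/8}=O(G^{47/48})$, which is less than $G/144$ for all sufficiently large formulas. An $n^{1/8}$-approximation to $\mathrm{OPT}$ would therefore decide 3SAT. ∎

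## 7. Remaining questions

The conjectured bound $t-2$ holds for $t=3$ by Theorem 1. For $t=5$ there is no finite bound, by Theorem 3. The case $t=4$ is not decided here.

The exponent $1/8$ has not been optimized. Our hard instances need exponentially large weights, so the complexity for games given by weights in unary also remains to be determined.
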